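\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}

\title{A replacement proof of the weak transport inequalities\\ for dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wintenberger's weak transport inequalities for non product measures \cite{W}. The weights in the transport cost are sampled once and never changed, while the trajectory is resampled in $n$ steps. One lemma yields both the direct and the inverted inequality, for arbitrary couplings as well as for Markov couplings. The proof uses no optimal coupling, no dynamic programming and no triangle inequality between transport costs. It also gives a constant that is at most the original one and is attained by Gaussian linear processes.
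\end{abstract}

\section{Introduction}

Talagrand's convex distance inequality \cite{T95} gives concentration bounds for product measures that do not depend on the dimension. Marton \cite{M96} derived it from a comparison between the relative entropy and a weakened transport cost. Costs of this kind now have a general theory, see Gozlan \emph{et al.} \cite{GRST}.

The transport method adapts well to dependent variables. For the Hamming distance, Marton \cite{M98,M03} and Samson \cite{S} measure dependence by a triangular matrix, which records how a change in one coordinate affects the later ones; see also Paulin \cite{P}. For other metrics, the martingale method gives inequalities of Hoeffding type under similar conditions, see Rio \cite{Ri}, Djellout \emph{et al.} \cite{DGW} and Kontorovich and Raginsky \cite{KR}. These correspond to the exponent $p=1$ below and are not dimension free.

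The main theorem of Wintenberger \cite[Theorem 3.8]{W} covers any lower semi-continuous metric $d$ and any $1\le p\le2$, with conjugate exponent $q$. Assume that the transitions of a law $P$ on $E^n$ satisfy a weak transport inequality with constant $C$, and that its trajectories can be coupled with coefficients forming a matrix $\Gamma$. Then, for every law $Q$ and all non-negative weights $\alpha_1,\ldots,\alpha_n$,
\begin{equation}\label{eq:intro}
\inf_\pi\sum_{k=1}^n\pi[\alpha_k(Y)d(X_k,Y_k)]\le\Big(\sum_{k=1}^nQ[\alpha_k^q]\Big)^{1/q}\sqrt{2C\|\Gamma\|_p^2\,n^{2/p-1}\K(Q|P)}.
\end{equation}
Here $Q[h]=\int h\,dQ$, $\K$ is the relative entropy and $\pi$ couples $P$ and $Q$. There is also an inverted inequality, in which the weights are functions of $X$.

The only proof of the general statement that we know is the one in \cite{W}. It is a recursion on optimal conditional costs. Each step splits a cost by R\"uschendorf's dynamic programming theorem \cite{Ru}, and then applies a triangle inequality for weighted costs. That inequality changes the weights, and is itself obtained by gluing optimal Markov couplings.

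We argue on random variables instead of costs. We draw $Y$ from $Q$ and regard $A_k=\alpha_k(Y)$ as fixed random variables. We then modify the trajectory $n$ times, each time replacing one transition of $Q$ by that of $P$. The key observation is that the price of one replacement can be bounded for \emph{arbitrary} random weights, which need not be functions of the current trajectory. So the weights never have to be updated, nothing is optimized, and the prices add up by the triangle inequality for $d$ itself. Performing the replacements in the opposite order proves the inverted inequality.

Several ingredients come from earlier work. The intermediate laws, which follow $Q$ up to some time and $P$ afterwards, are in the spirit of Lindeberg's method. They underlie the couplings of \cite{M98,S} and are implicit in \cite{W}. The use of H\"older's inequality, of the entropy chain rule and of a matrix norm follows \cite{S,W}. Our contribution is the reduction of the whole theorem to the estimate with fixed weights, Lemma \ref{lem:rep}.

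Section \ref{sec:prel} contains the definitions and two standard facts on couplings. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:ex}, which the proof does not use, shows on examples that the constant is optimal and explains how the statement in \cite{W} has to be read.

\section{Weak transport costs, sampling and Markov couplings}\label{sec:prel}

\subsection{Weak transport costs}

Let $E$ be a Polish space with two lower semi-continuous metrics such that $d\le Md'$ for some $M>0$. Let $1\le p\le 2$ and $1/p+1/q=1$. We write $\mathcal P(F)$ for the set of probability measures on $F$, and $x^{(j)}=(x_1,\ldots,x_j)$.

\begin{dfn}
A pair $(X,Y)$ of random elements of $E^n$ is a \emph{Markov coupling} if, for every $k$, the law of $X_k$ given $(X^{(k-1)},Y^{(k-1)})$ depends only on $X^{(k-1)}$, and the same holds with $X$ and $Y$ exchanged.
\end{dfn}

The introduction of \cite{W} allows all couplings, while its Section 2 uses Markov couplings. We treat both cases together. Fix one of these two classes for the rest of the paper, call its members \emph{admissible}, and let $\tilde M(P,Q)$ be the set of admissible couplings of $P$ and $Q$. The two classes coincide when $n=1$. The weak transport cost is
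\[
\tilde W_{p,d}(P,Q)=\sup_\alpha\inf_{\pi\in\tilde M(P,Q)}\frac{\sum_{k=1}^n\pi[\alpha_k(Y)d(X_k,Y_k)]}{(\sum_{k=1}^nQ[\alpha_k^q])^{1/q}}.
\]
The supremum is over Borel weights $\alpha_k\ge0$ for which the denominator is positive and finite. For $q=\infty$ the denominator is $\max_k\|\alpha_k\|_{L^\infty(Q)}$. Lower semi-continuous weights with values in $[0,\infty]$ give the same supremum, because by outer regularity a Borel weight has such a majorant with almost the same norm.

\subsection{Conditional sampling}

A \emph{fresh} variable is uniform on $[0,1]$ and independent of all the variables introduced before it. The probability space is enlarged whenever one is needed. The first fact says that couplings which exist for each value of a parameter can be sampled conditionally on that parameter.

\begin{lemma}\label{lem:samp}
Let $\Theta$ and $S$ be random elements of Polish spaces $F$ and $G$, and let $B\subset F\times\mathcal P(G^2)$ be Borel. Assume that, for almost every $\theta$, the section $B_\theta$ is non-empty and its elements have as first margin the law of $S$ given $\Theta=\theta$. Then there is a Borel function $T=\phi(\Theta,S,\xi)$, with $\xi$ fresh, such that the law of $(S,T)$ given $\Theta$ belongs almost surely to $B_\Theta$.
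\end{lemma}

\begin{proof}
By the Jankov--von Neumann theorem, a Borel subset of a product of Polish spaces has a universally measurable selection on its projection \cite[18.1 and 21.10]{Ke}. Hence there is a Borel kernel with $\kappa_\theta\in B_\theta$ almost everywhere. Disintegrate $\mathbb P(\Theta\in d\theta)\kappa_\theta(ds,dt)$ with respect to $(\theta,s)$, and write the resulting kernel as the law of $\phi(\theta,s,\xi)$ \cite[Lemma 3.22]{Ka}.
\end{proof}

The sets $B$ used below are Borel, because they are defined by countably many comparisons between integrals $\kappa[h(\theta,\cdot)]$, with $h\ge0$ Borel, and Borel functions of $\theta$. This includes prescribing the margins of $\kappa$, or the law of a coordinate given the joint past: both can be tested on countable generating algebras.

\subsection{Markov couplings}

The second fact is known in adapted transport, where Markov couplings are called bicausal, see \cite{BBLZ,EP}. It enters no estimate, and is not needed when all couplings are admissible.

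\begin{lemma}\label{lem:mk}
Let $Z^0,\ldots,Z^m$ be a Markov chain with state space $E^n$. If each $(Z^{j-1},Z^j)$ is a Markov coupling, then so is $(Z^0,Z^m)$.
\end{lemma}

\begin{proof}
By the chain rule for conditional independence, the condition on the laws of the $X_k$ in the definition holds if and only if, for every $k$, $X$ and $Y^{(k)}$ are independent given $X^{(k)}$. This means that $\E[\,\cdot\,|X]$ maps bounded functions of $Y^{(k)}$ to functions of $X^{(k)}$. Along a Markov chain, read in either direction, these maps compose.
\end{proof}

\section{Weak transport inequalities}\label{sec:main}

\subsection{Weakly dependent trajectories}

A law $P$ satisfies $\tilde T_{p,d}(C)$, respectively $\tilde T^{(i)}_{p,d}(C)$, if for every law $Q$
\[
\tilde W_{p,d}(P,Q)\le\sqrt{2C\K(Q|P)},\qquad\text{respectively}\qquad\tilde W_{p,d}(Q,P)\le\sqrt{2C\K(Q|P)}.
\]
For $P\in\mathcal P(E^n)$, let the Borel kernel $P_j(\cdot|u)$ be the law of $X_j$ given $X^{(j-1)}=u$. These kernels generate the law $P_{|u,s}$ of $(X_{j+1},\ldots,X_n)$ given $X^{(j)}=(u,s)$.

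\begin{dfn}[\cite{W}]\label{def:wd}
The law $P$ is $\Gamma_{d,d'}(p)$-\emph{weakly dependent}, with coefficients $\gamma_{k,j}\ge0$, if for all $j<n$, $u\in E^{j-1}$ and $s,t\in E$, some $\tau\in\tilde M(P_{|u,s},P_{|u,t})$ satisfies
\begin{equation}\label{eq:wd}
\tau[d(X_k,Y_k)^p]^{1/p}\le\gamma_{k,j}\,d'(s,t),\qquad j<k\le n.
\end{equation}
\end{dfn}

Put $\gamma_{j,j}=M$, $\gamma_{k,j}=0$ for $k<j$, and $\Gamma=(\gamma_{k,j})_{1\le k,j\le n}$. Let $\|\Gamma\|_p$ be the operator norm of $\Gamma$ on $\ell^p$, and $\|\Gamma\|_{2\to p}$ its norm from $\ell^2$ to $\ell^p$.

\begin{thm}\label{th:main}
Let $1\le p\le2$ and let $P$ be $\Gamma_{d,d'}(p)$-weakly dependent. If all the transitions $P_j(\cdot|u)$ satisfy $\tilde T_{p,d'}(C)$, respectively $\tilde T^{(i)}_{p,d'}(C)$, then $P$ satisfies $\tilde T_{p,d}(C')$, respectively $\tilde T^{(i)}_{p,d}(C')$, with
\[
C'=C\|\Gamma\|_{2\to p}^2\le C\|\Gamma\|_p^2\,n^{2/p-1}.
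\]
\end{thm}

\begin{rmk}\label{rk:read}
With the larger constant this is Theorem 3.8 of \cite{W}, under the assumptions that its proof uses. The statement there prints $d$ for the transitions, but its proof and Proposition 4.1 use $d'$. The display in Definition 3.1 there bounds each coordinate separately, but the introduction and the proof use one coupling for all $k$, as in \eqref{eq:wd}. Section \ref{sec:read} shows that the theorem is false under the other readings.
\end{rmk}

\subsection{Replacing one transition}

\begin{lemma}\label{lem:rep}
Let $P$ be $\Gamma_{d,d'}(p)$-weakly dependent and fix $1\le j\le n$. Consider two laws on $E^{j-1}\times E\times E^{n-j}$,
\[
R=\rho(du)\,\mu_u(ds)\,P_{|u,s}(dv),\qquad R'=\rho(du)\,\nu_u(ds)\,P_{|u,s}(dv),
\]
such that $\tilde W_{p,d'}(\nu_u,\mu_u)\le w(u)$ for some $w\in L^p(\rho)$. Let $Z$ have law $R$, and let $A_1,\ldots,A_n\in L^q$ be any non-negative variables on the same space. For every $\varepsilon>0$ there is a function $Z'$ of $Z$ and of fresh variables such that $Z'$ has law $R'$, the pair $(Z,Z')$ is admissible, and
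\[
\sum_{k=1}^n\E[A_k\,d(Z_k,Z'_k)]\le\|w\|_{L^p(\rho)}\sum_{k=1}^n\gamma_{k,j}\|A_k\|_{L^q}+\varepsilon.
\]
\end{lemma}

\begin{proof}
Write $Z=(U,S,V)$ with $S=Z_j$, and gather the weights into a single one,
\[
\beta(U,S)=\sum_{k=1}^n\gamma_{k,j}\,\E[A_k^q\,|\,U,S]^{1/q}.
\]
When $q=\infty$, the conditional norm is replaced by the constant $\|A_k\|_{L^\infty}$. Minkowski's inequality gives $\|\beta(U,S)\|_{L^q}\le\sum_k\gamma_{k,j}\|A_k\|_{L^q}$. We construct $Z'=(U,T,V')$ by two applications of Lemma \ref{lem:samp}.

First, use the bound $\tilde W_{p,d'}(\nu_u,\mu_u)\le w(u)$ with the weight $\beta(u,\cdot)$. It allows us to draw $T$, with law $\nu_U$ given $U$, such that
\begin{equation}\label{eq:one}
\E[\beta(U,S)\,d'(S,T)\,|\,U]\le w(U)\,\|\beta(U,\cdot)\|_{L^q(\mu_U)}+\varepsilon.
\end{equation}
As $T$ is a function of $(U,S)$ and of a fresh variable,
\begin{equation}\label{eq:ci}
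(A_1,\ldots,A_n,V)\text{ has the same law given $(U,S,T)$ as given $(U,S)$.}
\end{equation}

In particular $V$ has law $P_{|U,S}$ given $(U,S,T)$. So we can next draw $V'$ such that, given $(U,S,T)$, the pair $(V,V')$ is an admissible coupling of $P_{|U,S}$ and $P_{|U,T}$ satisfying \eqref{eq:wd}. Then $Z'$ has law $R'$. The pair $(Z,Z')$ is admissible, since the two vectors agree before time $j$ and follow an admissible coupling of their conditional laws after time $j$. Moreover,
\begin{equation}\label{eq:two}
\E[d(Z_k,Z'_k)^p\,|\,U,S,T]^{1/p}\le\gamma_{k,j}\,d'(S,T),\qquad1\le k\le n.
\end{equation}
Indeed, this is \eqref{eq:wd} for $k>j$, it is $d\le Md'$ for $k=j$, and both sides vanish for $k<j$.

Now apply H\"older's inequality given $(U,S,T)$, using \eqref{eq:ci} and \eqref{eq:two}. Then integrate \eqref{eq:one} and apply H\"older's inequality in $U$:
\[
\sum_{k=1}^n\E[A_k\,d(Z_k,Z'_k)]\le\E[\beta(U,S)\,d'(S,T)]\le\|w\|_{L^p(\rho)}\|\beta(U,S)\|_{L^q}+\varepsilon.\qedhere
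\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\K(Q|P)<\infty$. Let $Q_j(\cdot|u)$ be the transitions of $Q$, and let $R_j$ be the law with transitions $Q_1,\ldots,Q_j,P_{j+1},\ldots,P_n$. Thus $R_0=P$ and $R_n=Q$. The laws $R_{j-1}$ and $R_j$, in either order, have the form required in Lemma \ref{lem:rep}, where $\rho=\rho_j$ is the law of the first $j-1$ coordinates under $Q$. Put
\[
w_j(u)=\sqrt{2C\K\big(Q_j(\cdot|u)\,\big|\,P_j(\cdot|u)\big)},\qquad c_j=\|w_j\|_{L^p(\rho_j)}.
\]
Since $p\le2$, the chain rule for the relative entropy \cite[Theorem D.13]{DZ} gives
\begin{equation}\label{eq:chain}
\|c\|_2^2\le\sum_{j=1}^n\rho_j[w_j^2]=2C\K(Q|P).
\end{equation}
Fix weights $\alpha_k$ and $\varepsilon>0$. We construct vectors $Z^j$ with laws $R_j$ by applying the lemma $n$ times, always with the same variables $A_k$.
\begin{itemize}
\item Under $\tilde T_{p,d'}(C)$ we have $\tilde W_{p,d'}(P_j(\cdot|u),Q_j(\cdot|u))\le w_j(u)$, so the lemma leads from $R_j$ to $R_{j-1}$. Start from $Z^n$ with law $Q$, and take $A_k=\alpha_k(Z^n)$.
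\item Under $\tilde T^{(i)}_{p,d'}(C)$ we have $\tilde W_{p,d'}(Q_j(\cdot|u),P_j(\cdot|u))\le w_j(u)$, so the lemma leads from $R_{j-1}$ to $R_j$. Start from $Z^0$ with law $P$, and take $A_k=\alpha_k(Z^0)$.
\end{itemize}
Each vector is a function of the previous one and of fresh variables, so the $Z^j$ form a Markov chain. By Lemma \ref{lem:mk}, $(Z^0,Z^n)$ is an admissible coupling of $P$ and $Q$. With $a_k=\|A_k\|_{L^q}$, the triangle inequality for $d$ and \eqref{eq:chain} yield
\begin{align*}
\sum_k\E[A_k\,d(Z^0_k,Z^n_k)]&\le\sum_j\sum_k\E[A_k\,d(Z^{j-1}_k,Z^j_k)]\le\sum_{j,k}a_k\gamma_{k,j}c_j+n\varepsilon\\
&\le\|a\|_q\,\|\Gamma\|_{2\to p}\sqrt{2C\K(Q|P)}+n\varepsilon.
\end{align*}
Since $\|a\|_q$ is the denominator of the weak transport cost, letting $\varepsilon\to0$ proves both inequalities. The bound on $C'$ follows from $\|x\|_p\le n^{1/p-1/2}\|x\|_2$ on $\R^n$.
\end{proof}

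\section{Examples}\label{sec:ex}

\subsection{Optimality of the constant}

For $p=2$ the two constants in Theorem \ref{th:main} coincide. For $p=1$ we have $C'=C\sum_j(\sum_k\gamma_{k,j})^2$, as with the martingale method \cite{KR}. The next example shows that $C'$ cannot be lowered for any $p$.

\begin{exm}[Gaussian linear processes]
Take $E=\R$, $d=d'$ the usual distance and $M=1$. Let $\Gamma$ be any non-negative lower triangular matrix with unit diagonal, and let $P$ be the law of $\Gamma\zeta$ with $\zeta$ standard Gaussian in $\R^n$. The transitions are Gaussian with variance $1$. They satisfy Talagrand's inequality $\inf_\pi\pi[d^2]\le2\K$ \cite{T96}, hence both weak inequalities with $C=1$ by H\"older's inequality. Using the same future innovations in two trajectories is a Markov coupling, and it satisfies \eqref{eq:wd} with the entries of $\Gamma$.

For $c\in\R^n$, let $Q$ be the law of $\Gamma(\zeta+c)$. Then $2\K(Q|P)=\|c\|_2^2$, and every coupling satisfies $\pi[|X_k-Y_k|]\ge|(\Gamma c)_k|$. Constant weights show that both weak costs are at least $\|\Gamma c\|_p$. So neither inequality holds with a constant below $\|\Gamma\|_{2\to p}^2$.
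\end{exm}

\subsection{The form of the statement}\label{sec:read}

The first two examples justify Remark \ref{rk:read}. The third shows that Markov couplings in the conclusion require Markov couplings in the assumption.

In all three, $n=2m+1$, the variable $X_1$ equals $1$ with probability $1/2$, and $Q=P(\cdot|X_1=1)$, so that $\K(Q|P)=\log2$. For the transitions we use the fact that every law on $E$ satisfies both weak inequalities for the Hamming distance with $C=1$ \cite{M96,S}. If \eqref{eq:intro} held with $\|\Gamma\|_p$ bounded in $n$, the weights $\alpha_k=1$ would give couplings with total cost $\sum_k\pi[d(X_k,Y_k)]=O(\sqrt n)$. In each example this cost is at least $m/2$.

\begin{exm}[Transitions controlled for $d$ only]
Let $d$ be the Hamming distance on $\{-1,1\}$, $d'=nd$ and $M=1$. Let $X_k=X_1$ for all $k$. Off the diagonal, only the coefficients $\gamma_{k,1}=1/n$ are needed, so $\|\Gamma\|_p\le2$. Every coupling has total cost $n/2$.
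\end{exm}

\begin{exm}[Coordinates coupled separately]
Let $d=d'$ be the Hamming distance on $\{-1,1\}$. Let $X_1,X_2,X_4,\ldots,X_{2m}$ be independent fair signs, and $X_{2i+1}=X_1X_{2i}$. Given $X_1$, each later coordinate is a fair sign. If $\tau$ in \eqref{eq:wd} could depend on $k$, only $\gamma_{2i+1,2i}=1$ would be needed off the diagonal, and $\|\Gamma\|_p\le2$. But on $\{X_1=-1\}$ we have $X_{2i}\ne X_{2i+1}$ and $Y_{2i}=Y_{2i+1}$ for all $i$, which forces $m$ disagreements.
\end{exm}

\begin{exm}[Two different classes of couplings]
On $[-1,1]$, let $d$ be the usual distance, $d'$ the Hamming distance and $M=2$. Let $X_1$ be uniform on $\{0,1\}$, and let $X_{2i}$ be $X_1/n$ times an independent fair sign. Let $X_{2i+1}$ be the sign of $X_{2i}$, or an independent fair sign if $X_{2i}=0$. Given $X_1=s$, the pairs $(X_{2i},X_{2i+1})$ are distributed as $(|s|\zeta_i/n,\zeta_i)$, with independent fair signs $\zeta_i$. So \eqref{eq:wd} holds in the class of all couplings, with $\gamma_{2i,1}=1/n$, $\gamma_{2i+1,2i}=2$ and no other off-diagonal term. Thus $\|\Gamma\|_p\le5$. In a Markov coupling of $P$ and $Q$, however, $Y_{2i+1}=nY_{2i}$ is determined by the joint past, while on $\{X_1=0\}$ the variable $X_{2i+1}$ is a fair sign given that past. Hence $\pi[d(X_{2i+1},Y_{2i+1})]\ge1/2$ for $1\le i\le m$.
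\end{exm}

\begin{rmk}
In \cite{W} the conclusion is denoted $\tilde T_{p,d_p}$, and what is proved is \eqref{eq:intro}, with one weight per coordinate. It cannot be read as an inequality with a single weight for the metric $d_p(x,y)=(\sum_kd(x_k,y_k)^p)^{1/p}$. Indeed, take the Hamming distance, $p=2$, $P$ uniform on $\{-1,1\}^n$ and $Q=P(\cdot|\sum_kX_k\ge0)$. Then $\Gamma$ is the identity and $\K(Q|P)\le\log2$. Yet every coupling satisfies $\pi[d_2(X,Y)]\ge P[((\sum_kX_k)_-/2)^{1/2}]$, which is of order $n^{1/4}$.
\end{rmk}

\end{document}
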